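\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\dgMod}{dgMod}
\DeclareMathOperator{\hocolim}{Hocolim}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Dq}{\mathbf{D}_{\mathbf{qc}}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Hqe}{\mathbf{Hqe}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\dgD}{\mathcal{D}_{\mathrm{dg}}}
\newcommand{\op}{^{\circ}}
\newcommand{\shift}{\mathrm{shift}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\cb}{\mathscr{B}}
\newcommand{\cc}{\mathscr{C}}
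\newcommand{\ce}{\mathscr{E}}
\newcommand{\cg}{\mathscr{G}}
\newcommand{\ci}{\mathscr{I}}
\newcommand{\cl}{\mathscr{L}}
\newcommand{\cn}{\mathscr{N}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}

\begin{document}

\title[A short proof of the uniqueness of enhancements]{A short proof of the uniqueness of enhancements\\for derived and geometric categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Canonaco, Neeman and Stellari on the uniqueness of dg enhancements. For derived categories, the functor comparing two enhancements is a total complex, formed with sums in one direction and products in the other. The argument works for every exact category, so it covers the homotopy category of injectives as well. For schemes, the comparison functor is a sheaf of Hom complexes, and no dg categories have to be glued.
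\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An \emph{enhancement} of a triangulated category $\ct$ is a pretriangulated dg category $\cc$ with an exact equivalence $H^0(\cc)\cong\ct$. It is called \emph{unique} if any two are isomorphic in $\Hqe$, the category of dg categories with the quasi-equivalences inverted. Bondal, Larsen and Lunts \cite{BLL} conjectured uniqueness for the categories attached to quasi-projective schemes, and Lunts and Orlov \cite{LO} proved it. Canonaco and Stellari \cite{CS} then treated the derived category of any Grothendieck category, and Antieau \cite{An} the bounded and half-bounded derived categories of any abelian category.

The general case was settled by Canonaco, Neeman and Stellari \cite{CNS} in the two theorems below. Throughout, $?$ is any of $b,+,-,\emptyset$.

\begin{thmInt}\label{thm:A}
\begin{enumerate}
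\item For every abelian category $\ca$, the enhancement of $\D^?(\ca)$ is unique.
\item For every Grothendieck category $\cg$, the same holds for the unseparated derived category $\check\D(\cg)=\K(\mathrm{Inj}(\cg))$ and for the left completed derived category $\widehat\D(\cg)$.
\end{enumerate}
\end{thmInt}

\begin{thmInt}\label{thm:B}
For every quasi-compact and quasi-separated scheme $X$, the enhancements of $\Dq^?(X)$ and of $\Perf(X)$ are unique.
\end{thmInt}

This note gives shorter proofs of both, over any commutative ring and without quoting any result of \cite{CNS}. Apart from the assertion about $\widehat\D(\cg)$, which is a quick consequence, Theorem~\ref{thm:A} is a special case of the following.

\begin{thmInt}\label{thm:C}
Let $\ce$ be an exact category. Between any two enhancements of $\D^?(\ce)$ there is an isomorphism in $\Hqe$ such that the induced autoequivalence of $\D^?(\ce)$ fixes every object up to isomorphism.
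\end{thmInt}

\subsection*{The strategy of the proofs}

Let $\cc$ be an enhancement of $\D^?(\ce)$. The main difficulty is to produce a dg functor from unbounded complexes to $\cc$, although $\cc$ may have few infinite sums or products. In \cite{CNS} it is first built on complexes with zero differential, by a zigzag of five dg functors involving homotopy limits of truncated Hom complexes. It is then extended using a generation theorem.

We work instead with dg $\cc$-modules, where all sums and products exist. The inclusion of $\ce$ lifts to a strict functor $J$ with values in dg modules, and
\[
\Tot(X)=\bigoplus_{i\le0}J(X^i)[-i]\ \oplus\ \prod_{i>0}J(X^i)[-i]
\]
is a dg functor on all complexes. Once we divide by the modules with no nonzero maps to representable ones, $\Tot(X)$ becomes isomorphic to $X$. This gives the comparison functor, and an effaceability argument shows that it is fully faithful. The split exact structure is allowed, so $\check\D(\cg)$ needs neither well generated categories nor the criterion of \cite{CS}.

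For Theorem~\ref{thm:B}, the proof in \cite{CNS} writes an enhancement as a homotopy limit over an affine cover and makes the zigzag functorial in the open set. We map the enhancement directly to complexes of $\so_X$-modules, by localizing the Hom complexes out of $\so_X$. What remains is a statement about triangulated categories only.

\subsection*{Related work}

The case $?=b$ of Theorem~\ref{thm:C} is due to Lorenzin \cite{Lo}; we do not know a reference for the other cases in this generality. Virili \cite{Vi} combines limits and colimits to construct unbounded realization functors, under completeness hypotheses on the target. The split case is close to the description of unbounded complexes as a weight completion by Nikolaus and P\"utzst\"uck \cite{NP}. In \cite{CNS2} uniqueness is passed from $\Perf(X)$ to larger categories by means of metrics. That paper also treats nonlinear enhancements, which we do not consider.

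Several ingredients are borrowed, although we include their proofs. Lemma~\ref{lem:basic}(3), Corollary~\ref{cor:sums}(3) and the passage from $\D^+(\cg)$ to $\widehat\D(\cg)$ are adapted from \cite[Sections 1 and 6]{CNS}. The truncation in Lemma~\ref{lem:strict} comes from \cite{LO}, and the induction in Proposition~\ref{prop:tot} is the usual uniqueness of convolutions, as in \cite{Or}. Effaceability is the classical test for full faithfulness in the bounded case; see \cite[Proposition 3.1.16]{BBD} and \cite{LS}. Lemma~\ref{lem:basic}(4) is close to the comparison of half-bounded derived categories in \cite{Sc}. Recovering $\so_X$ from endomorphisms in Verdier quotients is an idea of Balmer \cite{Ba}. Mixed total complexes are themselves classical.

\subsection*{Structure of the paper}

Sections~\ref{sec:tri} and~\ref{sec:dg} contain the triangulated and the dg preliminaries. Theorem~\ref{thm:C} is proved in Section~\ref{sec:main}, the rest of Theorem~\ref{thm:A} in Section~\ref{sec:big}, and Theorem~\ref{thm:B} in Section~\ref{sec:geom}.

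\subsection*{Notation and conventions}

Categories and functors are linear over a commutative ring $\kk$, and schemes are $\kk$-schemes. We enlarge the universe whenever a category needs to be small; this is harmless by (D1) below. Brutal truncations are written $\sigma^{\le n},\sigma^{\ge n}$ and canonical ones $\tau^{\le n},\tau^{\ge n}$. A complex \emph{lives in} a range of degrees if its other terms vanish.

\section{The triangulated categories}\label{sec:tri}

This section collects some elementary properties of $\D^?(\ce)$ and proves the vanishing lemma on which Theorem~\ref{thm:C} rests.

\subsection{Derived categories of exact categories}

Let $\ce$ be an exact category. Its admissible exact sequences and epimorphisms are called conflations and deflations. A complex $N$ is \emph{acyclic} if it is spliced from conflations $Z^n\to N^n\to Z^{n+1}$. The category $\ct=\D^?(\ce)$ is the Verdier quotient of $\K=\K^?(\ce)$ by the acyclic complexes, which are closed under cones \cite[Section 10]{Bu}. By a complex we mean an object of $\K$. Every statement below has a dual, obtained by passing to $\ce\op$ and exchanging $+$ with $-$.

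A morphism $X\to Y$ in $\ct$ has the form $as^{-1}$, where $X\to N$ is a chain map to an acyclic complex, $s$ is the projection from $X'=\Cone(X\to N)[-1]$ to $X$, and $a\colon X'\to Y$ is a chain map. A chain map $X\to Y$ vanishes in $\ct$ if and only if it factors in $\K$ through an acyclic $N$. Moreover,
\begin{equation}\label{eq:trunc}
\text{if $X$ lives in degrees $\le n$, then in both cases $N$ can be chosen to do so.}
\end{equation}
Indeed $X\to N$ factors through the acyclic complex $\cdots\to N^{n-1}\to Z^n\to0$.

Let $\ct^{\le n}$ consist of the objects isomorphic to complexes living in degrees $\le n$. It is closed under cones, because in \eqref{eq:trunc} the complex $X'$ lives in degrees $\le n+1$.

A contravariant functor $H$ from $\ce$ to $\kk$-modules is \emph{effaceable} if every element of every $H(A)$ is killed by some deflation $A'\to A$. This property passes to subfunctors, quotients and extensions. A sequence of complexes $(W_n)_{n\ge0}$ is \emph{descending} if, for some $c$, each $W_n$ lives in degrees $\le c-n$. The sum $\bigoplus W_n$ is then finite in each degree.

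\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $X$ lives in degrees $\le0$ and $Y$ in degrees $\ge0$, then $\Hom_\ct(X,Y)$ is the module of chain maps. In particular it embeds in $\Hom_\ce(X^0,Y^0)$.
\item If $Y^0=0$, then $\Hom_\ct(-,Y)$ is effaceable on $\ce$.
\item If $?=-,\emptyset$ and $(W_n)$ is descending, then $\bigoplus W_n$ is a coproduct in $\ct$.
\item If $?=\emptyset$, every morphism in $\ct$ from a bounded below complex $X$ to a bounded above complex $Y$ factors through a bounded complex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $N$ is acyclic and lives in degrees $\le0$, then $N^0$ is the cokernel of $N^{-2}\to N^{-1}$. Hence $\Hom_\K(N,Y)=\Hom_\K(N[-1],Y)=0$, and \eqref{eq:trunc} gives $\Hom_\ct(X,Y)=\Hom_\K(X,Y)$. There are no nonzero homotopies from $X$ to $Y$.

(2) Write $f\colon A\to Y$ as $as^{-1}$. Pulling back $N^{-1}\to Z^0$ along $A\to Z^0$ gives a deflation $e\colon A'\to A$ such that $A'\to N$ is null-homotopic. So $e$ lifts through $s$, and $fe$ is represented by a chain map $A'\to Y$. Such a map is zero.

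(3) The sum is a coproduct in $\K$. Given morphisms $a_ns_n^{-1}\colon W_n\to Y$, by \eqref{eq:trunc} we can take the corresponding acyclic complexes $N_n$ to be descending. Then $\bigoplus N_n$ is acyclic, and $(a_n)_n\circ(\bigoplus s_n)^{-1}$ extends the given morphisms.

Now let $f\colon\bigoplus W_n\to Y$ vanish on each $W_n$. After composing with an isomorphism of $\ct$ we may assume that $f$ is a chain map. Its components factor in $\K$ through a descending sequence of acyclic complexes. So $f$ factors through their sum, and $f=0$.

(4) Write the morphism as $as^{-1}$. For $n\gg0$ the map $a$ factors through $W=\sigma^{\le n}X'$, which agrees with $N[-1]$ in low degrees. For $m\ll0$ let $Z$ be the kernel of $W^m\to W^{m+1}$. The acyclic complex $\cdots\to W^{m-1}\to Z\to0$ maps to $W$, with cone homotopy equivalent to $0\to Z\to W^m\to\cdots\to W^n\to0$. Thus $W$ is isomorphic in $\ct$ to a bounded complex.
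\end{proof}

\subsection{A vanishing lemma}

\begin{lem}\label{lem:vanish}
Let $H$ be a contravariant cohomological functor on $\ct$ such that $A\mapsto H(A[i])$ is effaceable for every $i$. Assume that either
\begin{enumerate}
\item[(a)] $?=-,\emptyset$ and $H$ takes sums of descending sequences to products, or
\item[(b)] $?=b$ and $H$ vanishes on $\ce[i]$ for $i\gg0$.
\end{enumerate}
Then $H$ vanishes on all bounded above complexes.
\end{lem}

\begin{proof}
In case (a), we first note that every complex $X$ satisfies
\begin{equation}\label{eq:lim}
\varprojlim\nolimits_n H(\sigma^{\le-n}X)=0.
\end{equation}
Indeed, the projections $\sigma^{\le-n}X\to\sigma^{\le-n-1}X$ define an endomorphism $\shift$ of $\bigoplus_{n\ge0}\sigma^{\le-n}X$ which is nilpotent in each degree. So $1-\shift$ is invertible, and the limit is the kernel of $H(1-\shift)$.

Let $A_0\in\ce$ and $h_0\in H(A_0)$. Given $h_n\in H(A_n[n])$, choose a conflation $A_{n+1}\to P_n\to A_n$ whose deflation kills $h_n$. Then $h_n$ lifts along the connecting morphism to some $h_{n+1}\in H(A_{n+1}[n+1])$. In case (b) the $h_n$ eventually vanish, so $h_0=0$. In case (a), splice the conflations into $P=(\cdots\to P_1\to P_0\to0)$. We have $\sigma^{\le-n}P\cong A_n[n]$ in $\ct$, and up to sign the projections correspond to the connecting morphisms. So $h_0=0$ by \eqref{eq:lim}.

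The same applies to the shifts of $H$, and hence $H$ vanishes on bounded complexes. In case (a) it follows that $H(\sigma^{\le-n}X)\to H(X)$ is bijective for every bounded above $X$ and every $n$. Now \eqref{eq:lim} gives $H(X)=0$.
\end{proof}

\begin{cor}\label{cor:sums}
Let $?=-,\emptyset$ and let $(W_n)$ be descending.
\begin{enumerate}
\item $\bigcap_n\ct^{\le n}=0$.
\item For any morphisms $W_0\to W_1\to\cdots$ in $\ct$, the endomorphism $1-\shift$ of $\bigoplus W_n$ is invertible.
\item If $F\colon\ct\to\ct$ is exact and $FX\cong X$ for all $X$, then the canonical morphism $\coprod FW_n\to F(\bigoplus W_n)$ is invertible.
\end{enumerate}
\end{cor}

\begin{proof}
If $C$ lies in the intersection, Lemma~\ref{lem:basic}(2),(3) allows us to apply Lemma~\ref{lem:vanish} to $\Hom_\ct(-,C)$. Hence $\mathrm{id}_C=0$. In (2) and (3), the cone of the morphism does not change when we drop $W_0$, since the morphism is triangular with an invertible entry at $W_0$. Dropping $m$ terms shows that the cone is in $\ct^{\le c-m}$, so it vanishes by (1).
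\end{proof}

\section{Dg categories and enhancements}\label{sec:dg}

We list the standard facts that we use, and then lift $\ce$ to a strict diagram of dg modules.

\subsection{Resolutions, quotients and modules}

A dg category is \emph{h-flat} if tensoring over $\kk$ with any of its Hom complexes preserves acyclicity.

\begin{enumerate}
\item[(D1)] Every dg category has a semi-free resolution, which is h-flat and cofibrant. A morphism of $\Hqe$ with semi-free source is represented by a dg functor; see \cite[Appendix B]{Dr}, \cite{Ta} and \cite[Section 2]{To}. Being semi-free does not depend on the universe, so neither does being isomorphic in $\Hqe$.

\item[(D2)] Let $\cc$ be pretriangulated and h-flat, and let $\cn\subseteq H^0(\cc)$ be a triangulated subcategory. The Drinfeld quotient $\cc/\cn$ is obtained by freely adjoining a contracting homotopy for each object of $\cn$. It is an enhancement of $H^0(\cc)/\cn$, and every morphism of $\Hqe$ out of $\cc$ which kills $\cn$ factors through it \cite[Section 3]{Dr}. If $\cc$ is not h-flat, we resolve it first.

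\item[(D3)] Let $\dgMod(\cc)$ be the dg category of right dg $\cc$-modules, $\dgD(\cc)$ its quotient by the acyclic ones, and $\dD(\cc)=H^0(\dgD(\cc))$. Every dg module $M$ has a semi-free resolution, and $\Hom_{\dD(\cc)}(\cc(-,C),M)=H^0(M(C))$. Sums and products of dg modules are sums and products in $\dD(\cc)$. Restriction along a quasi-equivalence is an equivalence of derived categories \cite{Ke}.
\end{enumerate}

If $f$ is a morphism of $\Hqe$ between pretriangulated dg categories and $H^0(f)$ is fully faithful, then by (D1) $f$ is an isomorphism onto the full dg subcategory on the essential image. We write $\mathbf{C}^?_{\mathrm{dg}}(\ce)$ for the dg category of complexes and $\D^?_{\mathrm{dg}}(\ce)$ for its quotient by the acyclic ones. The latter is the standard enhancement of $\D^?(\ce)$.

\subsection{A strict lift}

\begin{lem}\label{lem:strict}
Let $\cc$ be an h-flat enhancement of $\D^?(\ce)$. There are a $\kk$-linear functor $J\colon\ce\to Z^0(\dgMod(\cc))$ and isomorphisms $\theta\colon J(A)\to\cc(-,A)$ in $\dD(\cc)$ which are natural in $A\in\ce$.
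\end{lem}

\begin{proof}
Let $\cb$ have the objects of $\ce$, with $\cb(A,B)=\tau^{\le0}\cc(A,B)$. By Lemma~\ref{lem:basic}(1) the projection $\cb\to H^0(\cb)=\ce$ is a quasi-equivalence. Choose a semi-free resolution $P$ of the bimodule $(C,B)\mapsto\cc(C,B)$, where $C\in\cc$ and $B\in\cb$. Tensoring a right $\cb$-module $M$ with a free bimodule $\cb(B,-)\otimes_\kk\cc(-,C)$ gives $M(B)\otimes_\kk\cc(-,C)$. As $\cc$ is h-flat, $-\otimes_\cb P$ therefore preserves quasi-isomorphisms. We obtain quasi-isomorphisms
\[
J(A):=\ce(-,A)\otimes_\cb P\longleftarrow\cb(-,A)\otimes_\cb P=P(-,A)\longrightarrow\cc(-,A).
\]
They are natural for the morphisms of $Z^0(\cb)$, and these surject onto the morphisms of $\ce$.
\end{proof}

\section{Uniqueness for $\D^?(\ce)$}\label{sec:main}

Here we prove Theorem~\ref{thm:C}, and with it Theorem~\ref{thm:A}(1). Let $\cc$ be an enhancement of $\ct=\D^?(\ce)$. By (D1) we may take it to be h-flat. The Yoneda embedding lets us regard $\ct$ as a full triangulated subcategory of $\dD(\cc)$.

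\subsection{The total complex}

Take $J$ and $\theta$ from Lemma~\ref{lem:strict}. For a complex $X$, define the dg module
\[
\Tot(X)=\Bigl\{(m_i)\in\prod_{i\in\mathbb{Z}}J(X^i)[-i]\ :\ m_i=0\text{ for }i\ll0\Bigr\},
\]
where the product is formed degreewise and $(dm)_i=(-1)^id(m_i)+J(d_X)(m_{i-1})$. A graded map $f\colon X\to Y$ of degree $r$ acts by $(m_i)\mapsto(J(f)(m_{i-r}))$. This is a dg functor $\mathbf{C}^?_{\mathrm{dg}}(\ce)\to\dgMod(\cc)$ extending $J$. Let $G\colon\K\to\dD(\cc)$ be the induced exact functor, and put
\[
\cl=\{M\in\dD(\cc):\Hom(M,T)=0\text{ for all }T\in\ct\}.
\]
Since $\ct$ is right orthogonal to $\cl$, the functor $\ct\to\dD(\cc)/\cl$ is fully faithful.

\begin{prop}\label{prop:tot}
For every complex $X$ we have $GX\cong X$ in $\dD(\cc)/\cl$.
\end{prop}

\begin{proof}
\emph{Step 1. If $X$ lives in degrees $\le0$, there is $u\colon GX\to X$ in $\dD(\cc)$ which extends $\theta\colon GX^0\to X^0$ and has cone in $\cl$.}

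Put $X_n=\sigma^{\ge-n}X$, and write $\theta$ also for its shifts. In $\K$ we have distinguished triangles
\[
X^{-n-1}[n]\xrightarrow{\alpha_n}X_n\longrightarrow X_{n+1}\xrightarrow{p_{n+1}}X^{-n-1}[n+1].
\]
Starting from $\theta_0=\theta$, we construct isomorphisms $\theta_n\colon GX_n\to X_n$ which commute with the inclusions and satisfy $p_n\theta_n=\theta\, G(p_n)$. Given $\theta_n$, naturality of $\theta$ shows that $p_n$ kills $\theta_nG(\alpha_n)-\alpha_n\theta$. This difference therefore factors through $X_{n-1}$. It vanishes, because $\Hom_\ct(X^{-n-1}[n],X_{n-1})=0$ by Lemma~\ref{lem:basic}(1). Completing $(\theta,\theta_n)$ to a morphism of triangles gives $\theta_{n+1}$.

If $X$ is bounded we are done, so let $?=-,\emptyset$. The module $GX$ is the union of the $GX_n$, and hence their homotopy colimit. So the morphisms $GX_n\to X_n\to X$ extend to some $u\colon GX\to X$. Represent $u$ by a map of dg modules $GX\to M$. Its cone is the union of the cones of $GX_n\to M$, and these are isomorphic in $\dD(\cc)$ to $W_n=\sigma^{\le-n-1}X$. Thus $\Cone(u)$ is the homotopy colimit in $\dD(\cc)$ of some sequence $W_0\to W_1\to\cdots$. For $T\in\ct$, Corollary~\ref{cor:sums}(2) shows that $1-\shift$ is bijective on
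\[
\prod\nolimits_n\Hom(W_n,T)=\Hom_\ct\bigl(\textstyle\bigoplus W_n,T\bigr).
\]
Hence $\Cone(u)\in\cl$.

\smallskip
\emph{Step 2. If $X$ lives in degrees $\ge0$, there is an isomorphism $v\colon X\to GX$ in $\dD(\cc)$ which lifts $\theta^{-1}\colon X^0\to GX^0$.}

The dual induction gives compatible isomorphisms $\sigma^{\le n}X\to G(\sigma^{\le n}X)$, and we may assume $?=+,\emptyset$. This time $GX$ is the limit of the surjective tower $G(\sigma^{\le n}X)$, and hence its homotopy limit. We get $v$, which we represent by a map of dg modules $M\to GX$. Its cone is the limit of the surjective tower of the cones of $M\to G(\sigma^{\le n}X)$, and these are isomorphic to $(\sigma^{\ge n+1}X)[1]$. The dual of Corollary~\ref{cor:sums}(2) gives $\Hom(T,\Cone(v))=0$ for all $T\in\ct$. By (D3) the module $\Cone(v)$ is acyclic.

\smallskip
\emph{Step 3.} An arbitrary $X$ is isomorphic to $\Cone(w)[-1]$, where $w\colon\sigma^{\le0}X\to(\sigma^{\ge1}X)[1]$ is given by $d^0\colon X^0\to X^1$. Take $u$ for the source of $w$ and $v$ for its target. Both are invertible in $\dD(\cc)/\cl$, and $v^{-1}G(w)u^{-1}$ is a morphism of the full subcategory $\ct$. By Lemma~\ref{lem:basic}(1) it is determined by the induced morphism $X^0\to X^1$, which is $\theta J(d^0)\theta^{-1}=d^0$. So $v^{-1}G(w)u^{-1}=w$, and the cones of $G(w)$ and $w$ are isomorphic.
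\end{proof}

\subsection{A criterion for quasi-equivalence}

\begin{prop}\label{prop:crit}
Let $F\colon\cc'\to\cc$ be a dg functor between enhancements of $\ct$, and write $F$ also for the induced endofunctor of $\ct$. If $F|_\ce$ is isomorphic to the inclusion and $FX\cong X$ for all $X$, then $F$ is a quasi-equivalence.
\end{prop}

\begin{proof}
Only full faithfulness needs proof. Let $\Delta(X,Y)$ be $H^0$ of the cone of $\cc'(X,Y)\to\cc(FX,FY)$. This cone is a dg bimodule, so $\Delta$ is cohomological in each variable and $\Delta(X[i],Y)\cong\Delta(X,Y[-i])$. There is a natural exact sequence
\begin{multline}\label{eq:delta}
\Hom(X,Y)\to\Hom(FX,FY)\to\Delta(X,Y)\\
\to\Hom(X,Y[1])\to\Hom(FX,FY[1]),
\end{multline}
and we must show that $\Delta=0$.

We claim that $\Delta(-,Y)$ is effaceable on $\ce$. Since $Y$ is an iterated extension of $\sigma^{\le-1}Y$, $Y^0$, $Y^1[-1]$ and $\sigma^{\ge2}Y$, there are three cases to check.
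\begin{itemize}
\item If $Y^0=Y^1=0$, both neighbours of $\Delta$ in \eqref{eq:delta} are effaceable, by the hypotheses and Lemma~\ref{lem:basic}(2).
\item If $Y\in\ce$, the first arrow is bijective and the fourth term is effaceable.
\item If $Y\in\ce[-1]$, the second term is zero and the last arrow is bijective.
\end{itemize}

Lemma~\ref{lem:vanish} now applies to $\Delta(-,Y)$ when $?\ne+$. Indeed, given \eqref{eq:delta}, condition (a) follows from Corollary~\ref{cor:sums}(3) and the five lemma, and condition (b) from Lemma~\ref{lem:basic}(1). So $\Delta(X,Y)=0$ if $?\ne+$ and $X$ is bounded above. Dually, $\Delta(X,Y)=0$ if $?\ne-$ and $Y$ is bounded below. This settles $?=b,+,-$.

Let $?=\emptyset$. By truncating both variables, it remains to show that $F$ is bijective on $\Hom(X,Y)$ for $X$ bounded below and $Y$ bounded above. By Lemma~\ref{lem:basic}(4), any morphism $FX\to FY$ factors through a bounded complex $B\cong FB$. We already know that both factors are in the image of $F$, which proves surjectivity.

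Suppose $f\colon X\to Y$ has $Ff=0$. Factor $f$ as $X\xrightarrow{a}B\xrightarrow{b}Y$ with $B$ bounded, and let $\pi\colon B\to C$ be a cone of $a$. We can take $C$ bounded below. Then $Fb$ factors through $F\pi$, and surjectivity gives $c\colon C\to Y$ with $Fb=F(c\pi)$. Since $B$ is bounded, $b=c\pi$. Hence $f=c\pi a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

The Yoneda morphism $\cc\to\dgD(\cc)/\cl$ is an isomorphism in $\Hqe$ onto the full dg subcategory of objects isomorphic to those of $\ct$. By Proposition~\ref{prop:tot}, the morphism $\mathbf{C}^?_{\mathrm{dg}}(\ce)\to\dgD(\cc)/\cl$ defined by $\Tot$ lands in this subcategory and kills the acyclic complexes. By (D2) it induces
\[
F\colon\D^?_{\mathrm{dg}}(\ce)\longrightarrow\cc
\]
in $\Hqe$. We have $FX\cong X$ for all $X$, and $\theta$ identifies $F|_\ce$ with the inclusion. By (D1) and Proposition~\ref{prop:crit}, $F$ is an isomorphism. Thus every enhancement is isomorphic to the standard one in the required way.\qed

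\section{The unseparated and completed derived categories}\label{sec:big}

Let $\cg$ be a Grothendieck category. We deduce Theorem~\ref{thm:A}(2) from Theorem~\ref{thm:C}.

\subsection{The unseparated derived category}

Give $\ce=\mathrm{Inj}(\cg)$ the split exact structure. Its acyclic complexes are contractible, so $\check\D(\cg)=\D(\ce)$ and Theorem~\ref{thm:C} applies.

\subsection{The completed derived category}

By definition $\ct=\widehat\D(\cg)$ is the homotopy category of the limit of the $\infty$-categories $\D(\cg)^{\ge-n}$ along the truncation functors. It carries a left complete t-structure whose bounded below part $\ct^+$ is $\D^+(\cg)$ \cite[Proposition 1.2.1.17]{HA}. The limit is presentable \cite[Proposition 5.5.3.13]{HTT}, so $\ct$ has products. Left completeness then gives, for each $Y\in\ct$, a distinguished triangle
\begin{equation}\label{eq:post}
Y\longrightarrow\prod_{n\ge0}Y_n\xrightarrow{1-\shift}\prod_{n\ge0}Y_n,\qquad Y_n=\tau^{\ge-n}Y.
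\end{equation}
Call $\cdots\to Y_1\to Y_0$ a \emph{Postnikov tower} if each arrow identifies $Y_n$ with $\tau^{\ge-n}Y_{n+1}$. Lifting the arrows of such a tower gives an object of the limit, so every Postnikov tower comes from some $Y\in\ct$.

Let $\cc$ be an enhancement of $\ct$, and let $\cc^+$ be its full dg subcategory on $\ct^+$. Consider
\[
R\colon\cc\op\longrightarrow\dgD((\cc^+)\op),\qquad RY=\cc(Y,-)|_{\cc^+}.
\]
The canonical morphism $\coprod RY_n\to R(\prod Y_n)$ commutes with $1-\shift$. It therefore extends to a morphism from the triangle defining $\hocolim RY_n$ to the image of \eqref{eq:post} under $R$. The third component $\hocolim RY_n\to RY$ is an isomorphism, because for $T\in\ct^+$ the map $\Hom(Y_n,T)\to\Hom(Y,T)$ is bijective when $n\gg0$.

For $X\in\ct$ we thus get a morphism of long exact sequences, from $\Hom(X,-)$ of \eqref{eq:post} to $\Hom(-,RX)$ of the homotopy colimit triangle. By the Yoneda lemma it is bijective on the terms $\prod\Hom(X,Y_n[i])$. The five lemma shows that $H^0(R)$ is fully faithful.

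So $\cc\op$ is isomorphic in $\Hqe$ to the full dg subcategory of $\dgD((\cc^+)\op)$ on the objects $\hocolim\cc^+(Y_n,-)$, where $(Y_n)$ runs over all Postnikov towers. This description involves only $\cc^+$ and the t-structure on $H^0(\cc^+)$. Given two enhancements $\cc_1$ and $\cc_2$, Theorem~\ref{thm:C} provides an isomorphism $\cc_1^+\cong\cc_2^+$ which fixes objects up to isomorphism, and so respects the t-structures. By (D3), $\cc_1\cong\cc_2$. This completes the proof of Theorem~\ref{thm:A}.\qed

\section{Uniqueness for geometric categories}\label{sec:geom}

We now prove Theorem~\ref{thm:B}. From the earlier sections we use only (D1)--(D3).

\subsection{The setting}

All schemes are quasi-compact and quasi-separated. Let $\ct(-)$ stand for $\Perf(-)$ or for one of the $\Dq^?(-)$. These categories are idempotent complete. We use two standard facts.
\begin{enumerate}
\item[(S1)] If $X=\mathrm{Spec}(R)$, then $\mathbf{R}\Gamma$ is a t-exact equivalence $\Dq(X)\cong\D(R)$ \cite[Section 5]{BN}. Under it, $\Perf(X)$ is the thick subcategory generated by $R$.
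\item[(S2)] Let $j\colon U\to X$ be a quasi-compact open subset, and let $\cs_U\subseteq\ct(X)$ consist of the objects vanishing on $U$. Restriction identifies $\ct(U)$ with the idempotent completion of $\ct(X)/\cs_U$.
\end{enumerate}
For perfect complexes (S2) is the localization theorem of \cite[Section 5.2]{TT}. In the other cases it holds because $\mathbf{R}j_*$ preserves $\Dq^?$ \cite[Proposition 3.9.2]{Li} and is a fully faithful right adjoint of restriction.

\subsection{The comparison functor}

\begin{prop}\label{prop:sheaf}
For every enhancement $\cc$ of $\ct(X)$ there is a morphism $F\colon\cc\to\D_{\mathrm{dg}}(\mathrm{Mod}(\so_X))$ in $\Hqe$, with natural isomorphisms of $\so_X$-modules $\sH^i(FM)\cong\sH^i(M)$ for $M\in\ct(X)$.
\end{prop}

\begin{proof}
We may take $\cc$ h-flat. Let $O\in\cc$ correspond to $\so_X$, and put $\cc_U=\cc/\cs_U$ for each affine open $U$. If $V\subseteq U$, then $\cc_V$ is obtained from $\cc_U$ by adjoining more homotopies. So we have dg functors $\cc_U\to\cc_V$ which compose strictly. By (S1) and (S2),
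\begin{equation}\label{eq:sections}
H^i(\cc_U(O,M))=\Hom_{\ct(U)}(\so_U,M|_U[i])=\sH^i(M)(U).
\end{equation}

Let $\cR$ be the dg category whose objects are the affine open subsets, with $\cR(V,U)=\cc_V(O,O)$ if $V\subseteq U$ and $\cR(V,U)=0$ otherwise. To compose two morphisms, restrict both to the smallest open set involved and compose there. The same rule makes $U\mapsto\cc_U(O,M)$ a right dg $\cR$-module, and this defines a dg functor $\cc\to\dgMod(\cR)$.

By \eqref{eq:sections} the cohomology of $\cR$ is concentrated in degree $0$, and $H^0(\cR)$-modules are presheaves of $\so_X$-modules on the basis of affine open subsets. Define $F$ to be the composite
\[
\cc\to\dgD(\cR)\to\dgD(\tau^{\le0}\cR)\xleftarrow{\ \sim\ }\dgD(H^0(\cR))\to\D_{\mathrm{dg}}(\mathrm{Mod}(\so_X)).
\]
The two middle arrows are restrictions along quasi-equivalences, and do not change the cohomology presheaves. The last is sheafification, which is exact. The claim now follows from \eqref{eq:sections}.
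\end{proof}

\subsection{Functors which preserve cohomology}

\begin{prop}\label{prop:geom}
Let $F\colon\ct(X)\to\Dq(X)$ be an exact functor with natural isomorphisms $\sH^i\circ F\cong\sH^i$. Then $F$ is fully faithful, with essential image $\ct(X)$.
\end{prop}

\begin{proof}
We use induction on the number of affine open subsets needed to cover $X$.

\smallskip
\emph{Step 1: $X=\mathrm{Spec}(R)$.} Call $M$ \emph{good} if $F$ is bijective on $\Hom(M,N)$ for all $N$. Good objects form a thick subcategory. A free module $P\in\ct(X)$ is good, since $FP\cong P$ and $\Hom(P,N)=\Hom_R(H^0P,H^0N)$. This settles the case of $\Perf(X)$, which is idempotent complete and generated by $R$.

Now let $\ct(X)=\D^?(R)$, so that $F$ takes values in $\D^?(R)$. Call a coproduct in $\D(R)$ \emph{admissible} if it lies in $\D^?(R)$. By looking at cohomology, we see that $F$ preserves admissible coproducts, and that $\coprod M_n$ is admissible exactly when $\coprod FM_n$ is. In particular good objects are closed under admissible coproducts.

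Let $M$ be bounded above, with a bounded above free resolution $P$. The complexes $\sigma^{\ge-n}P$ are good. If $?=-,\emptyset$, their coproduct is admissible, so $M=\hocolim\sigma^{\ge-n}P$ is good. If $?=b,+$, then any given $N$ is bounded below. For $n\gg0$, replacing $M$ by $\sigma^{\ge-n}P$ then changes neither $\Hom(M,N)$ nor $\Hom(FM,FN)$, and again $M$ is good. If $M$ is not bounded above, then $?=+,\emptyset$ and $\coprod_{n\ge0}\tau^{\le n}M$ is admissible. So $M=\hocolim\tau^{\le n}M$ is good.

Thus $F$ is fully faithful. Its essential image is triangulated, contains all modules and is closed under admissible coproducts. It therefore contains $\D^b(R)$ and, by the same two homotopy colimits, all of $\D^?(R)$.

\smallskip
\emph{Step 2: localization.} Write $X=U\cup V$, where $V$ is affine and $U$ is a union of fewer affine open subsets. Since $F$ preserves supports, (S2) and \cite[Theorem 1.5]{BS} give exact functors $F_U$ on $\ct(U)$ and $F_V$ on $\ct(V)$ which are compatible with restriction. The isomorphisms $\sH^i\circ F\cong\sH^i$ descend to the quotients and extend to summands. By induction $F_U$ and $F_V$ are autoequivalences of $\ct(U)$ and $\ct(V)$. In particular $F$ takes values in $\ct(X)$.

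Put $\cs=\cs_U$, and let $j\colon V\to X$ be the inclusion. For $K\in\cs$ the adjunction morphisms $j_!j^*K\to K\to\mathbf{R}j_*j^*K$ are isomorphisms, as one checks on $U$ and on $V$. So restriction to $V$ is bijective on morphisms from or to $K$. Also, $j_!$ extends any object of $\ct(V)$ vanishing on $U\cap V$ to an object of $\cs$. Since $F_V$ is an equivalence which preserves supports, we obtain:
\begin{enumerate}
\item[$(*)$] $F$ is bijective on $\Hom(M,N)$ whenever $M$ or $N$ lies in $\cs$, and every object of $\cs$ is isomorphic to $FK$ for some $K\in\cs$.
\end{enumerate}
Consequently, a morphism $FM\to FN$ which factors through an object of $\cs$ is in the image of $F$.

\smallskip
\emph{Step 3: conclusion.} Let $g\colon FM\to FN$. By (S2) and the fullness of $F_U$, there are a triangle $K[-1]\to M'\xrightarrow{s}M\to K$ with $K\in\cs$ and a morphism $a\colon M'\to N$ such that $g\circ Fs-Fa$ vanishes on $U$. This difference factors through an object of $\cs$, so after changing $a$ we have $g\circ Fs=Fa$. By $(*)$, $a$ vanishes on $K[-1]$, and so $a=fs$ for some $f$. Then $g-Ff$ factors through $FK$. Hence $g$ is in the image of $F$, and $F$ is full.

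Faithfulness follows as in \cite[p.~446]{Ri}. Suppose $Ff=0$, and let $\pi\colon N\to C$ be a cone of $f$. Then $F\pi$ has a retraction, of the form $Fr$. As $F$ reflects isomorphisms, $r\pi$ is invertible, and so $f=0$.

Finally, the essential image $\ci$ of $F$ contains $\cs$, and it is thick because $\ct(X)$ is idempotent complete. By (S2) and the essential surjectivity of $F_U$, every $N\in\ct(X)$ is a summand in $\ct(X)/\cs$ of some $FM$. So $N$ vanishes in $\ct(X)/\ci$, which means that $N\in\ci$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By Propositions~\ref{prop:sheaf} and~\ref{prop:geom}, every enhancement of $\ct(X)$ is isomorphic in $\Hqe$ to the full dg subcategory of $\D_{\mathrm{dg}}(\mathrm{Mod}(\so_X))$ on the objects of $\ct(X)$.\qed

\end{document}
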